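\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\CC{\mathbb C}
\def\EE{\mathbb E}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\fh{\mathfrak h}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sym{\operatorname{sym}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Ranks of Elliptic Curves Twisted by Quadratic Polynomials}
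\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic newform. Hamdar and Sabuncu evaluated the first moment of $L'(1/2,f\otimes\chi_d)$ over $d=a^2+b^2$, with both variables summed. We show that an asymptotic formula already holds when only $a$ is summed, for almost every $b$. These families have $\sqrt X$ members of size $X$. It follows that for an elliptic curve $y^2=g(x)$ over $\Q$, and almost every $b$ allowed by the root number, the surface $(t^2+b^2)y^2=g(x)$ has a fibre of rank $1$ above an integer $t$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $E$ be an elliptic curve over $\Q$ and let $E^d$ be its quadratic twist by $d$. By the theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Ko}, $E^d$ has rank $1$ as soon as its $L$-function has a simple central zero. The usual way to produce such $d$ is to compute a first moment of central derivatives. For the family of all twists this goes back to \cite{BFH,MM}.

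Much less is known when $d$ runs over the values of a polynomial. For $d=a^2+b^2$, Munshi treated derivatives of order at least $8$ \cite{Mu1}, and the first derivative for CM curves \cite{Mu2}. Hamdar and Sabuncu \cite{HS} removed the CM hypothesis. With $r(d)$ the number of representations of $d$ as a sum of two squares, their theorem reads
\begin{equation}\label{HS}
\sum_{d} r(d)L'(1/2,f\otimes\chi_{8d})\psi\Big(\frac{8d}{X}\Big)=CX\log X+O\big(X(\log X)^{1/2}(\log\log X)^3\big),
\end{equation}
where $\psi$ is smooth and $d$ runs over the odd squarefree integers, coprime to the level, for which the root number is $-1$. Huang--Wei \cite{HW} and Wei--Zhai \cite{WZ} obtained the same error term for the weights $1*\chi_D$ and for genera of definite forms. All of these results sum over both variables of the form, so the family is thinner than the full one only by a power of $\log X$.

In this paper we fix $b$ and sum over $a$ alone. Let $f$ be a newform of even weight $\kappa$, arbitrary level $N$ and trivial character, with normalized Hecke eigenvalues $\lambda(n)$ and root number $w(f)$. If $d\equiv1\pmod 4$ is positive, squarefree and coprime to $N$, then
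\[
L(s,f\otimes\chi_d)=\sum_{n\ge1}\frac{\lambda(n)\chi_d(n)}{n^s}
\]
has conductor $Nd^2$ and root number $w(f)\chi_d(N)$. Let $\cD$ be the set of such $d$ with root number $-1$, and put
\[
\cM(b,H)=\sum_{\substack{1\le a\le H\\ a^2+b^2\in\cD}}L'(1/2,f\otimes\chi_{a^2+b^2}).
\]
Call $b\ge1$ \emph{admissible} if some $d=a^2+b^2$ is coprime to $2N$ and has $w(f)\chi_d(N)=-1$. For other $b$ the sum is empty. Every $b$ is admissible if $N$ is odd and $w(f)=-1$. If an odd prime $p$ divides $N$ to an odd power, then every $b$ coprime to $p$ is admissible.

\begin{theorem}\label{Main}
Let $\eps>0$, and put $\fh(b)=\prod_{p\mid b}(1+Kp^{-1/3})$, where $K$ is sufficiently large in terms of $f$ and $\eps$. Uniformly for $Y\ge3$ and $0<H\le Y$, we have
\begin{equation}\label{variance}
\sum_{1\le b\le Y}\frac{|\cM(b,H)-\cC(b)H\log Y|^2}{\fh(b)}\ll Y^3(\log Y)^{\sqrt2+\eps},
\end{equation}
and therefore
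\begin{equation}\label{L1}
\sum_{1\le b\le Y}|\cM(b,H)-\cC(b)H\log Y|\ll Y^2(\log Y)^{1/\sqrt2+\eps}.
\end{equation}
Without the absolute values we have, uniformly for $H'\le Y$,
\begin{equation}\label{signed}
\sum_{1\le b\le H'}\big(\cM(b,H)-\cC(b)H\log Y\big)\ll Y^2(\log Y)^{1/2+\eps}.
\end{equation}
The constant $\cC(b)$ is defined in \eqref{defC}. It satisfies $\fh(b)^{-1}\ll\cC(b)\ll\fh(b)$ if $b$ is admissible, and vanishes otherwise.
\end{theorem}

The weight $\fh$ is harmless, since $\sum_{b\le Y}\fh(b)^j\ll_j Y$ for every $j$. Applying \eqref{signed} to $f\otimes\chi_8$ and summing by parts, one recovers an asymptotic formula of the shape \eqref{HS}, with $(\log X)^\eps$ in place of $(\log\log X)^3$. The new information is in \eqref{variance} and \eqref{L1}, which show that the formula holds line by line. Each line carries only $O(Y)$ twists, of conductor about $Y^4$.

\begin{corollary}\label{Cor1}
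For all admissible $b\le Y$, with $o(Y(\log Y)^{-0.58})$ exceptions,
\[
\cM(b,Y)=\cC(b)Y\log Y\,\big(1+O((\log Y)^{-1/500})\big).
\]
Moreover, if $\cS\subset[1,Y]$ is any set of at least $Y(\log Y)^{-0.58}$ admissible integers, then
\[
\sum_{b\in\cS}\cM(b,Y)\sim Y\log Y\sum_{b\in\cS}\cC(b).
\]
\end{corollary}

\begin{corollary}\label{Cor2}
Let $E$ be an elliptic curve over $\Q$. For all admissible $b\le Y$, with $o(Y(\log Y)^{-0.58})$ exceptions, there is an integer $1\le a\le Y$ such that $a^2+b^2$ is squarefree and $E^{a^2+b^2}$ has analytic and algebraic rank $1$.
\end{corollary}

Since $0.58>1/2$, one may take $b$ to be a sum of two squares itself. For example, if $E$ has odd conductor and root number $-1$, then $E^d$ has rank $1$ for infinitely many squarefree $d=a^2+(x^2+y^2)^2$.

\begin{remark}
One expects the formula for $\cM(b,Y)$ to hold for every $b$, and a power saving once the second main term is included. We prove neither, and we do not lower the exponent $1/2$ in \eqref{HS}. The exponent $1/\sqrt2$ is the natural limit of our method, which wins square-root cancellation among the points of each circle: one has $\sum_{d\le X}r(d)^{1/2}\asymp X(\log X)^{1/\sqrt2-1}$.
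\end{remark}

\subsection{Strategy of the Proof}
Put $X=Y^2$. The approximate functional equation writes $L'(1/2,f\otimes\chi_d)$ as a sum over $n\ll X$. The terms with $n\le X^{1/10}$ can be summed on each line, and they give the main term. The terms with $n$ very close to $X$ are handled by Cauchy--Schwarz, as in \cite{HS,HW,WZ}. Those papers use Li's estimate \cite{Li} at this point, while we use the quadratic large sieve of Jiang, Lau and Tang \cite{JLT}.

The difficulty lies in the remaining $n$. Poisson summation in $a$ followed by Weil's bound fails once $n>Y$, and Cauchy--Schwarz alone gives only about $Y^3(\log Y)^4$ in \eqref{variance}. We exploit instead the fact that the $L$-value is constant on circles. By duality we must bound
\[
\sum_{\alpha\in\Z[i]}\beta_{\Im\alpha}\,P(|\alpha|^2),
\]
where $P$ is a Dirichlet polynomial. Conjugating some of the small prime factors of $\alpha$ leaves $P(|\alpha|^2)$ unchanged, but moves $\alpha$ to another line. We group these points together and apply Cauchy--Schwarz. The off-diagonal terms are small because the extremal sequence $\beta$ is equidistributed in arithmetic progressions, which follows from a uniform form of the argument behind \eqref{HS} (Proposition \ref{classes}). To make the diagonal small enough, we insert two weights. One accounts for the sparsity of sums of two squares, and the other damps the large values of $P$ (Proposition \ref{second}).

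Several ingredients are borrowed. Cauchy--Schwarz after a factorization in $\Z[i]$, with arbitrary weights on one coordinate, comes from Fouvry and Iwaniec \cite{FI}. The use of conjugation to spread out the points of a typical circle is familiar from Erd\H os and Hall \cite{EH}. The damping by truncated exponentials follows Radziwi\l\l{} and Soundararajan \cite{RS}. The proof of Proposition \ref{classes} is modelled on \cite{Mu1,HW}, and the Poisson step in Proposition \ref{second} on \cite{SY,Li}.

\subsection{Notation}
We take $Y$ large and $\eps$ small, and write
\[
X=Y^2,\qquad \cL=\log X,\qquad \ell=\log\log X,\qquad \Delta=\cL^{200}.
\]
Implied constants may depend on $f$, $\eps$ and $K$, except in exponents $O(\eps)$, where they are absolute. The letter $A$ denotes an absolute constant which may change from line to line. We write $n\sim U$ for $U\le n<2U$, and $\sum^\flat$ for a sum over squarefree integers. As usual $\tau(n)$ and $\omega(n)$ count divisors and distinct prime factors, and $e(x)=e^{2\pi ix}$. The mean value of a periodic function on $\Z$ is denoted by $\EE$. A Gaussian integer is primary if it is congruent to $1$ modulo $(1+i)^3$.

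\section{Preliminaries}

It is enough to treat one residue class at a time. Fix $d_0$ modulo $8N$ with $d_0\equiv1\pmod4$, $(d_0,N)=1$ and $w(f)\chi_{d_0}(N)=-1$. Let $\cD_0$ be the set of positive squarefree $d\equiv d_0\pmod{8N}$. For every integer $d$, define a completely multiplicative function $\xi_d$ by
\[
\xi_d(p)=\chi_{d_0}(p)\quad(p\mid 2N),\qquad \xi_d(p)=\leg dp\quad(p\nmid 2N).
\]
Thus $\xi_d=\chi_d$ for $d\in\cD_0$. We put $L_p(s,x)=\sum_{v\ge0}\lambda(p^v)x^vp^{-vs}$.

We use Deligne's bound $|\lambda(n)|\le\tau(n)$ and the Rankin--Selberg bound $\sum_{n\le x}\lambda(n)^2\ll x$. We also use that $L(s,\sym^2f)$ is entire, has polynomial growth in vertical strips, and has no zeros in $\Re s\ge1$. In particular
\begin{equation}\label{mertens}
\sum_{p\le x}\frac{\lambda(p)^2-1}{p^{1+it}}=O(1)\qquad(x\ge2,\ |t|\le2).
\end{equation}

\begin{lemma}\label{AFE}
For $d\in\cD$ we have
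\[
L'(1/2,f\otimes\chi_d)=2\sum_{n\ge1}\frac{\lambda(n)\chi_d(n)}{\sqrt n}W\Big(\frac nd\Big),
\]
where $y^jW^{(j)}(y)\ll_j y^{-2}$. Moreover $W(y)=\log(c_f/y)+W_1(y)$ for a constant $c_f>0$, where $y^jW_1^{(j)}(y)\ll_j y^{1/2}$.
\end{lemma}

\begin{proof}
The usual contour shift \cite[Theorem 5.3]{IK}, with kernel $s^{-2}$, gives the formula with
\[
W(y)=\frac1{2\pi i}\int_{(2)}\frac{\Gamma(s+\kappa/2)}{\Gamma(\kappa/2)}\Big(\frac{2\pi y}{\sqrt N}\Big)^{-s}\frac{ds}{s^2}.
\]
For the last assertion, move the contour to $\Re s=-1/2$.
\end{proof}

The next result removes the factor $(MU)^\eps$ from Heath-Brown's inequality \cite{HB} on dyadic ranges.

\begin{lemma}[{Jiang--Lau--Tang \cite[Theorem 1.1]{JLT}}]\label{LS}
Let $M,U\ge1$, and let $(a_n)$ be supported on the odd squarefree $n\sim U$. Then
\[
\sideset{}{^\flat}\sum_{m\sim M}\Big|\sum_n a_n\leg mn\Big|^2\le25(M+U)\sum_n|a_n|^2 .
\]
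\end{lemma}

We need two consequences. The first is crude but uniform in the $L$-function.

\begin{lemma}\label{crude}
Let $L(s,\pi)$ be the $L$-function of a holomorphic newform, or of a primitive unitary Hecke character of $\Q(i)$, with conductor $q$ and analytic conductor $C$. For $M\ge1$ and $1/2\le\Re s\le3/4$,
\[
\sideset{}{^\flat}\sum_{\substack{m\le M\\(m,2q)=1}}\big|L\big(s,\pi\otimes(\tfrac{\cdot}{m})\big)\big|^2\ll M\big(C(1+|s|)\log 3M\big)^A .
\]
\end{lemma}

\begin{proof}
The convexity bound covers $m=1$, and it suffices to treat $m\sim M$. The twist has conductor $qm^2$, and its gamma factor does not depend on $m$. Apply the approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK}, a dyadic partition and Mellin inversion. We are left with sums $\sum_{n\sim U}a_n(\frac nm)$, where $a_n\ll\tau(n)/\sqrt n$ is independent of $m$. Those with $U>M(C(1+|s|))^A$ carry a rapidly decaying weight. Write $n=n_1n_2$, with $n_1$ odd and squarefree and $n_2$ a square or twice a square. Minkowski's inequality in $n_2$, quadratic reciprocity and Lemma \ref{LS} bound the sum of squares over $m$ by $O((M+U)(\log 3U)^A)$.
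\end{proof}

The second is a slightly weaker form of Li's estimate \cite{Li}, valid for any level.

\begin{lemma}\label{dyadic}
Let $1\le D\le 9X$ and $U\ge1$. For each $d$ let $V_d$ be a smooth function supported in $[1/2,2]$, with $V_d^{(j)}\ll_j1$ uniformly in $d$. Then
\[
\sum_{\substack{d\in\cD_0\\ d\sim D}}\Big|\sum_n\frac{\lambda(n)\chi_d(n)}{\sqrt n}V_d\Big(\frac nU\Big)\Big|^2\ll\ell^A(D+U).
\]
\end{lemma}

\begin{proof}
Write $L(s,f\otimes\chi_d)=H_d(s)\prod_{p\nmid30N}(1+\lambda(p)\chi_d(p)p^{-s})$. For $p\nmid 30N$ the Euler factor of $H_d$ is $(1-\lambda(p^2)x^2+\lambda(p)x^3)^{-1}$ with $x=\chi_d(p)p^{-s}$, and it has no pole in $\Re s\ge2/5$. Hence $H_d$ is holomorphic for $\Re s\ge1/2-1/\ell$, and there
\[
H_d(s)\ll|L(2s,\sym^2f)|\prod_{p\mid d}\big(1+Ap^{-1+2/\ell}\big)\ll\ell^A(1+|s|)^A .
\]
For the last step, treat $p\le\cL$ and $p>\cL$ separately. If $\widetilde V_d$ is the Mellin transform of $V_d$, the inner sum in the lemma equals
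\[
\sum_{U'=2^j\le2U}\frac1{2\pi i}\int_{(-1/\ell)}\widetilde V_d(s)U^sH_d(\tfrac12+s)\sideset{}{^\flat}\sum_{\substack{n\sim U'\\(n,30N)=1}}\frac{\lambda(n)\chi_d(n)}{n^{1/2+s}}\,ds .
\]
By Minkowski's inequality and Lemma \ref{LS}, the term $U'$ has $L^2$-norm $\ll\ell^A(U'/U)^{1/\ell}(D+U)^{1/2}$ as a function of $d$. Summing over $U'$ costs a factor $O(\ell)$.
\end{proof}

We also need upper bounds along a single line.

\begin{lemma}\label{line}
Let $|b|\le3Y$, write $d=a^2+b^2$, and restrict all sums to $|a|\le3Y$ with $d\in\cD_0$. If $t\ge1$ and $\omega_{\mathcal Q}$ counts the prime factors lying in a set $\mathcal Q$, then
\begin{equation}\label{tomega}
\sum_a t^{\omega_{\mathcal Q}(d)}\ll_t Y\exp\Big(2t^3\sum_{p\in\mathcal Q,\ p\le Y}\frac1p\Big).
\end{equation}
For any finite set $\mathcal T$ of integers,
\begin{equation}\label{rline}
\sum_{a\in\mathcal T}r(d)\ll\min\big(Y\cL,\ (Y|\mathcal T|)^{1/2}\cL^{64}\big).
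\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be the product of the $\lfloor\omega_{\mathcal Q}(d)/3\rfloor$ smallest primes of $\mathcal Q$ dividing $d$. Then $e\le d^{1/3}\le Y$ and $\omega_{\mathcal Q}(d)\le3\omega(e)+2$. A given squarefree $e\le 5Y$ divides $d$ for $O(2^{\omega(e)}Y/e)$ values of $a$, which gives \eqref{tomega}. Since $r(d)=4\cdot2^{\omega(d)}$, the case $t=4$ and Cauchy--Schwarz give the second bound in \eqref{rline}. For the first, note that $r(d)\le8\#\{e\mid d:e\le5Y\}$, that $2^{\omega(e)}\le r(e)$ for these $e$, and that $\sum_{e\le5Y}r(e)/e\ll\cL$.
\end{proof}

Each $d$ arises from at most $r(d)$ pairs $(a,b)$. So for any function $F$ supported on $\cD_0$, Cauchy--Schwarz and \eqref{rline} give
\begin{equation}\label{trivial}
\sum_{|b|\le3Y}\Big(\sum_{|a|\le3Y}|F(a^2+b^2)|\Big)^2\ll Y\cL\sum_d|F(d)|^2 .
\end{equation}

Finally we define the main term. Let $\varkappa_b$ be the proportion of $a$ modulo $8N$ with $a^2+b^2\equiv d_0$. For $b\ge1$ and $\Re s>1$, define $\cZ_b$ and $\cH_b$ by
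\begin{align*}
\cZ_b(s)&=\varkappa_b\prod_{p\mid2N}L_p(s,\chi_{d_0}(p))\prod_{p\nmid2N}\frac1{p^2}\sum_{\substack{a\bmod p^2\\p^2\nmid a^2+b^2}}L_p\Big(s,\Big(\frac{a^2+b^2}p\Big)\Big)\\
&=L(2s,\sym^2f)\,\cH_b(s;d_0).
\end{align*}
For $p\nmid2Nb$, the symbol $(\frac{a^2+b^2}{p})$ has mean $-1/p$. So the factor of $\cH_b$ at such a prime is $1+O(p^{-4/3})$ for $\Re s\ge1/3$, and it does not depend on $b$. For $p\mid b$, $p\nmid 2N$, the factor is $1+O(p^{-1/3})$. Hence $\cZ_b$ continues holomorphically, with
\begin{equation}\label{Zbound}
\cZ_b(s)\ll\fh(b)^{1/2}(1+|s|)^A\qquad(\Re s\ge1/3).
\end{equation}
Summing over the classes $d_0$ allowed above, we put
\begin{equation}\label{defC}
\cC(b)=4L(1,\sym^2f)\sum_{d_0}\cH_b(1/2;d_0).
\end{equation}
Every Euler factor is positive at $s=1/2$, and $b$ is admissible exactly when $\varkappa_b>0$ for some $d_0$. This proves the assertions about $\cC(b)$ in Theorem \ref{Main}.

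\section{Sums in Residue Classes and a Weighted Second Moment}

Throughout this section $\exp(\cL^{2\eps})\le Z\le X^{1/2}$, and $\Omega$ is a fixed real smooth function supported in $[0.9,1.9]$. For $d\in\Z$ we put
\begin{equation}\label{defP}
P(d)=\sum_n\frac{\lambda(n)\xi_d(n)}{\sqrt n}\,\Omega\Big(\frac{\log(X/n)}{\log Z}\Big).
\end{equation}
Only $X^{1/20}\le n\le XZ^{-0.9}$ occur. Lemmas \ref{AFE} and \ref{dyadic} and a dyadic partition give
\begin{equation}\label{crudeP}
\sum_{d\in\cD_0,\ d\le9X}\big(P(d)^2+|L'(1/2,f\otimes\chi_d)|^2\big)\ll X\cL^5 .
\end{equation}

By an \emph{$R$-weight} we mean a smooth function on $\CC$, supported in $Y/R\le|\alpha|\le3Y$, whose partial derivatives of order $j$ are $\ll_j(R/Y)^j$ for all $j\ge0$.

\begin{proposition}\label{classes}
Let $R\ge\cL$, let $F$ be an $R$-weight, and let $\phi:\Z[i]\to\CC$ be bounded by $1$ and periodic modulo a positive integer $q\le R$. Then
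\[
\sum_{|\alpha|^2\in\cD_0}\phi(\alpha)F(\alpha)P(|\alpha|^2)\ll R^AXZ^{-1/80}.
\]
\end{proposition}

\begin{proof}
Replace $q$ by $8Nq$ and absorb the condition $|\alpha|^2\equiv d_0$ into $\phi$. As $|\alpha|^2$ is squarefree, $\alpha=\alpha_0\alpha_1$ with $\alpha_0\mid q$ and $(\alpha_1,q)=1$. Fix $\alpha_0$, and put $\xi=\xi_{|\alpha_0|^2}$. Then $\xi_{|\alpha|^2}(n)=\xi(n)(\frac{|\alpha_1|^2}{n'})$, where $n'$ is the largest divisor of $n$ coprime to $2N$. Expand $\phi(\alpha_0\alpha_1)$ in characters of $(\Z[i]/q)^\times$, and write
\[
F(\alpha_0\alpha_1)=\sum_{j\in\Z}\Big(\frac{\alpha_1}{|\alpha_1|}\Big)^j\frac1{2\pi i}\int_{(2)}F_j(s)|\alpha_1|^{-2s}\,ds .
\]
The $F_j$ are entire, and $F_j(s)\ll_BR^{B+1}X^{\Re s}(1+|j|+|s|)^{-B}$ for $1/2\le\Re s\le2$ and every integer $B\ge0$. Characters which are nontrivial on the units contribute nothing. The others are Hecke characters $\psi$ modulo $q$ of frequency $j$, and each leads to
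\[
\frac1{2\pi i}\int_{(2)}F_j(s)\sum_n\frac{\lambda(n)\xi(n)}{\sqrt n}\,\Omega\Big(\frac{\log(X/n)}{\log Z}\Big)D_n(s)\,ds,
\]
where, writing $(p)=\mathfrak p\bar{\mathfrak p}$,
\[
D_n(s)=\prod_{\substack{p\equiv1\,(4)\\p\nmid q}}\Big(1+\leg p{n'}\frac{\psi(\mathfrak p)+\psi(\bar{\mathfrak p})}{p^s}\Big).
\]

Write $n=n_0n_1m^2$ with $n_0n_1$ squarefree, $n_0\mid q$ and $(n_1,q)=1$. Let $\psi_{n_0}$ be the primitive character inducing $\alpha\mapsto\psi(\alpha)(\frac{|\alpha|^2}{n_0'})$. Then $D_n(s)$ equals $L(s,\psi_{n_0}\otimes(\frac{\cdot}{n_1}))$ times an Euler product which is holomorphic and $\ll\cL^A\tau(qm)^A$ for $\Re s\ge1/2+1/\cL$. Move the contour to this line. By Cauchy--Schwarz and Lemma \ref{crude} in the variable $n_1$, the sum over $n$ is
\[
\ll(R(1+|j|+|s|))^A\sum_m\frac{\tau(m)^A}{m}\Big(\frac{XZ^{-0.9}}{m^2}\Big)^{1/2}.
\]
So the new integrals contribute $O(R^AXZ^{-0.45})$ in total.

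We cross a pole at $s=1$ only if $n_1=1$ and $\psi_{n_0}$ is trivial, which forces $j=0$. The residue of $D_n$ is then $c_q\rho(m)$, where $c_q\ll1$ and $\rho(m)=\prod(1+2/p)^{-1}$, the product being over the primes $p\mid m$ with $p\nmid q$ and $p\equiv1\pmod 4$. The series $\sum_m\lambda(n_0m^2)\xi(m)^2\rho(m)m^{-s}$ equals $L(s,\sym^2f)$ times a function which is holomorphic and $\ll\tau(q)^A$ for $\Re s\ge3/4$. Our sum over $m$ is smoothly weighted and supported on $m\ge X^{1/40}q^{-1/2}$. Shifting to $\Re s=3/4$, we find that the residues contribute $O(R^AX^{1-1/160})$. This is acceptable because $Z\le X^{1/2}$.
\end{proof}

We now introduce the weights. Let $t_0=e^{201/\eps}$ and $\eta=1/(4t_0^3)$, so that $\eta<\eps$. Put
\[
z=Z^{\cL^{-\eta}},\qquad z_1=X^{\cL^{-\eta}},\qquad k=2\lceil\ell^4\rceil .
\]
Then $z^k$ and every fixed power of $\cL$ are $Z^{o(1)}$. Let $\cP$ be the set of primes $p\le z$ not dividing $2N$, and put
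\[
S(d)=\sum_{p\in\cP}\frac{\lambda(p)}{\sqrt p}\leg dp,\qquad E_k(x)=\sum_{j=0}^k\frac{x^j}{j!}.
\]
As $k$ is even, $E_k$ is positive on $\R$ (see \cite[Lemma 1]{RS}). Also $|e^x-E_k(x)|\le e^{-k}\sum_j(e|x|)^j/j!\le e^{3|x|-k}$. Therefore
\begin{equation}\label{Ek}
e^x\le2E_k(x)\quad(|x|\le k/5),\qquad E_k(x)\le e^x+e^{-k}(e^{3x}+e^{-3x})\quad(x\in\R).
\end{equation}
We will use the following observation, obtained by multiplying out.
\begin{itemize}
\item[$(*)$] Let $T=\sum_{p\in\cP}t_p$, where $t_p$ has period $p$ and is $O(1)$. Then $E_k(T)$, and $T^j$ for $j\le k$, are sums of $Z^{o(1)}$ functions, each of size at most $Z^{o(1)}$ and period at most $z^k$.
\end{itemize}

Let $d\in\cD_0$ be a sum of two squares with $d\le9X$. Write $d=d_1d_2$, where $d_1$ is the product of the primes $p\le z$ dividing $d$. We call $d$ \emph{good} if
\[
|S(d)|\le\ell^3,\qquad\omega(d)\le\ell^3,\qquad\#\{p\mid d:\ z<p\le Z\text{ or }p>z_1\}\le\eps\ell,
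\]
and \emph{bad} otherwise. Let $\cG$ be the set of good $d$.

\begin{lemma}\label{bad}
For $0<|b|\le3Y$, there are $O(Y\fh(b)\cL^{-200})$ integers $a$ for which $a^2+b^2$ is bad.
\end{lemma}

\begin{proof}
Let $j=2\lceil\ell^2\rceil$. By the Chinese remainder theorem and \eqref{mertens}, the mean over $a$ of $e^{\pm S(a^2+b^2)}$ is $O(\fh(b)\cL)$. Since $x^j\le j!(e^x+e^{-x})$, observation $(*)$ gives
\[
\sum_{|a|\le3Y}S(a^2+b^2)^j=6Y\,\EE S^j+O(Z^{o(1)})\ll j!\,Y\fh(b)\cL .
\]
So the first condition fails $O(Y\fh(b)\cL(j/\ell^3)^j)$ times. By \eqref{tomega} with $t=2$, the second fails $O(Y\cL^{16}2^{-\ell^3})$ times. The primes up to $Y$ in the third condition have reciprocal sum at most $2\eta\ell+O(1)$. By \eqref{tomega} with $t=t_0$, that condition fails $O(Y\cL\,t_0^{-\eps\ell})=O(Y\cL^{-200})$ times.
\end{proof}

\begin{proposition}\label{second}
We have
\[
\sum_{d\in\cG}2^{\omega(d_1)/2}e^{-S(d)}P(d)^2\ll X(\log z)^{1/\sqrt2-3/2}\cL^{O(\eps)}.
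\]
\end{proposition}

\begin{proof}
Let $y_p=\sqrt2$ if $p\equiv1\pmod4$ and $y_p=\eps$ otherwise. Put
\[
T(d)=-S(d)+\sum_{p\in\cP,\ p\mid d}\log y_p .
\]
For $d\in\cG$ the weight in the proposition is $e^{T(d)}$, and $|T(d)|\le k/5$. Choose an even Schwartz function $F\ge0$ with $F\ge1$ on $[-9,9]$ and with $\widehat F$ compactly supported. By \eqref{Ek}, it suffices to bound
\begin{equation}\label{smoothsecond}
\sum_{d\in\Z}F(d/X)E_k(T(d))P(d)^2 .
\end{equation}
Since $1_{p\mid d}=1-(\frac d{p^2})$, we have $E_k(T(d))=\sum_lc_l(\frac dl)$, where $l\le z^{2k}$, $(l,2N)=1$ and $\sum|c_l|\le Z^{o(1)}$.

We open the square and apply Poisson summation in the form
\[
\sum_{d\in\Z}\leg dnF\Big(\frac dX\Big)=\frac Xn\sum_{h\in\Z}G_h(n)\widehat F\Big(\frac{hX}n\Big)\qquad(n\text{ odd}),
\]
due to Soundararajan \cite{So}; see \cite[Lemmas 2.2 and 2.3]{Li}. Here $G_h$ is multiplicative, $|G_h(n)|\le n$, and $G_0(n)/n$ is the mean of $(\frac dn)$. If $p^v\,\|\,h$, then $G_h(p^j)=0$ for $j\ge v+2$. If $v=0$ then $G_h(p)=(\frac hp)\sqrt p$, and if $v=1$ then $G_h(p)=0$ and $G_h(p^2)=-p$.

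\medskip\noindent\emph{The terms $h\ne0$.}
We may fix the parts of the two summation variables which are composed of primes dividing $2N$, because $\sum_{n\mid(2N)^\infty}\tau(n)/\sqrt n$ converges. Call the remaining parts $n_1,n_2$, and localize them smoothly to $n_i\asymp U_i\ll XZ^{-0.9}$. Only $|h|\ll lU_1U_2/X$ occur. By Mellin inversion, such a block contributes
\[
\ll_B\frac X{\sqrt{U_1U_2}}\sum_{0<|h|\ll lU_1U_2/X}\ \int_{(1/\cL)}\int_{(1/\cL)}\frac{|D_h(s_1,s_2)|\,|ds_1\,ds_2|}{(1+|s_1|+|s_2|)^B},
\]
where $D_h$ is the continuation of
\[
\sum_{(n_1n_2,2N)=1}\frac{\lambda(n_1)\lambda(n_2)}{n_1^{s_1}n_2^{s_2}}\frac{G_h(ln_1n_2)}{ln_1n_2}.
\]
To continue and bound it, write $h=h_1h_2^2$ with $h_1$ squarefree, and let $p\nmid 2N$ and $\Re s_i\ge 1/\cL$. If $p\nmid hl$, the Euler factor is $1+\lambda(p)(\frac hp)p^{-1/2}(p^{-s_1}+p^{-s_2})$. If $p\mid h_1$ and $p\nmid lh_2$, it is $1+O(1/p)$. If $p\mid lh_2$, it is $O((v+2)^4)$. Hence
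\[
D_h(s_1,s_2)\ll\cL^A\tau(lh_2)^A\,|L_{h_1}(\tfrac12+s_1)L_{h_1}(\tfrac12+s_2)|,
\]
where $L_{h_1}(s)$ is the continuation of $\prod_{p\nmid2N}L_p(s,(\frac{h_1}p))$. By reciprocity, and up to Euler factors at $2N$, this is a twist by $(\frac\cdot m)$ of one of $O(1)$ fixed newforms, where $m=|h_1|/(h_1,2N)$. Lemma \ref{crude} now bounds the block by $O(l^2\cL^A\sqrt{U_1U_2})$. So all the terms $h\neq0$ contribute $O(XZ^{-1/2})$ to \eqref{smoothsecond}.

\medskip\noindent\emph{The term $h=0$.}
This term is $X\widehat F(0)\,\EE[E_k(T)P^2]$. Under $\EE$ the values $\xi_d(p)$ with $p\nmid2N$ are independent. Each is $0$ with probability $1/p$, and is otherwise $\pm1$ with equal probability. By Fourier inversion,
\[
P(d)=\int_\R\varpi(t)\Pi(t)\,dt,\qquad \Pi(t)=\prod_{p\le X}L_p(\tfrac12+it,\xi_d(p)),
\]
where $\varpi(t)\ll_B(\log Z)(1+|t|\log Z)^{-B}$. By independence, $\EE[e^{cT}|\Pi(t)\Pi(t')|]\ll\cL^{O_\eps(1)}$ for $|c|\le3$ and all real $t,t'$. So \eqref{Ek} lets us replace $E_k(T)$ by $e^T$. As $\log Z/\log z=\cL^\eta$, we may also restrict to $|t|,|t'|\le1/\log z$, with a total error $O(\cL^{-10})$.

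For such $t,t'$, we compute the Euler factors of $\EE[e^T\Pi(t)\overline{\Pi(t')}]$. For $x=\pm1$ and $p\nmid 2N$,
\[
\log L_p(\tfrac12+it,x)=\frac{\lambda(p)x}{p^{1/2+it}}+\frac{\lambda(p)^2-2}{2p^{1+2it}}+O(p^{-3/2}).
\]
The factor at $p\in\cP$ is therefore
\[
1+\frac1p\Big(\frac32\lambda(p)^2+y_p-3\Big)+O\Big(p^{-3/2}+\frac{\log p}{p\log z}\Big).
\]
By \eqref{mertens}, the product of these is $\ll(\log z)^{(\sqrt2+\eps-3)/2}$. The factor at $z<p\le X$ is
\[
1+\frac{\lambda(p)^2p^{-i(t-t')}+(\lambda(p)^2-1)(p^{-2it}+p^{2it'})}p+O(p^{-3/2}).
\]
By \eqref{mertens} again, the product of these is $\ll\min(\cL,|t-t'|^{-1})/\log z$. The integral of the last expression against $|\varpi(t)\varpi(t')|$ is $\ll\ell(\log Z/\log z)^2=\ell\cL^{2\eta}$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{Main}}

We prove the estimates with $O(\eps)$ in place of $\eps$, for the part of $\cM(b,H)$ with $d=a^2+b^2\in\cD_0$. Choose a smooth $\phi_1$ with values in $[0,1]$, supported in $[Y/\Delta,H]$ and equal to $1$ on $[2Y/\Delta,H-Y/\Delta]$, with $\phi_1^{(j)}\ll_j(\Delta/Y)^j$. If $H<3Y/\Delta$, take $\phi_1=0$. Inserting $\phi_1(a)$ affects $O(Y/\Delta)$ values of $a$. We argue as for \eqref{trivial}, using the second bound in \eqref{rline} and \eqref{crudeP}. The resulting errors have sum of squares over $b$ at most $O(Y^3\cL^{-31})$.

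Fix a smooth $\vartheta$ with $\vartheta(x)=0$ for $x\le0.9$ and $\vartheta(x)=1$ for $x\ge0.95$. Put
\[
Z_j=X^{2^{-j}},\qquad\vartheta_j(n)=\vartheta\Big(\frac{\log(X/n)}{\log Z_j}\Big).
\]
Let $J\ll\ell$ be the largest integer with $\log Z_J\ge\cL^{2\eps}$. By Lemma \ref{AFE},
\[
\tfrac12L'(1/2,f\otimes\chi_d)=\cA(d)+\sum_{j=1}^JP_j(d)+\cB(d).
\]
Here $\cA$, $P_j$ and $\cB$ are the sums of $\lambda(n)\chi_d(n)/\sqrt n$ against the respective weights
\[
\vartheta_0(n)\log\frac{c_fd}n,\qquad(\vartheta_j(n)-\vartheta_{j-1}(n))\log\frac{c_fd}n,\qquad W\Big(\frac nd\Big)-\vartheta_J(n)\log\frac{c_fd}n .
\]

\subsection{The $\cA$ Sum}
Only $n\le X^{1/10}$ occur. We detect squarefree $d$ by $\sum_{e^2\mid d}\mu(e)$, and split at $e=X^{1/9}$. Let $\mathcal R(b)$ count the pairs $(a,e)$ with $1\le a\le Y$, $e>X^{1/9}$ and $e^2\mid a^2+b^2$. The divisor bound gives $\mathcal R(b)\ll Y^{1+o(1)}$ and $\sum_{b\le Y}\mathcal R(b)\ll X^{8/9+o(1)}$. The contribution of the large $e$ therefore has sum of squares over $b$ at most $Y^3X^{1/10-1/9+o(1)}$.

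For $e\le X^{1/9}$, the summand is a function of $a$ of period $8Nne^2$, times a weight of total variation $O(\cL)$. Replacing the periodic function by its mean costs $O(X^{3/20+1/3+o(1)})$ in total, and $3/20+1/3<1/2$. For odd squarefree $e$, the density of the $a$ with $e^2\mid a^2+b^2$ is at most $\tau(e)(e,b)/e^2$. So we may complete the sum over $e$ at a cost $O(YX^{1/20-1/9+o(1)})$. We are left with
\[
\int\phi_1(x)\sum_n\frac{\lambda(n)m_b(n)}{\sqrt n}\vartheta_0(n)\log\frac{c_f(x^2+b^2)}n\,dx,
\]
where $m_b(n)$ is the mean over $a$ of $1_{\cD_0}(d)\xi_d(n)$. By the Chinese remainder theorem, $\sum_n\lambda(n)m_b(n)n^{-s}=\cZ_b(s)$.

Since $\vartheta_0(n)=1$ for $n\le X^{1/20}$, the Mellin transform of $\vartheta_0$ has a simple pole at $0$ with residue $1$. It is $\ll_B X^{-1/160}(1+|s|)^{-B}$ on $\Re s=-1/8$. By \eqref{Zbound}, the sum over $n$ equals
\[
\cZ_b(\tfrac12)\log(c_f(x^2+b^2))+\cZ_b'(\tfrac12)+O(\fh(b)^{1/2})=\cZ_b(\tfrac12)\cL+O(\ell\,\fh(b)^{1/2})
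\]
on the support of $\phi_1$. As $\cL=2\log Y$, we conclude that
\begin{equation}\label{Asum}
\sum_{1\le b\le Y}\frac1{\fh(b)}\Big|2\sum_{a:\,d\in\cD_0}\phi_1(a)\cA(d)-4\cZ_b(\tfrac12)H\log Y\Big|^2\ll Y^3\ell^2 .
\end{equation}
Summed over $d_0$, this gives the main term $\cC(b)H\log Y$.

\subsection{The $\cB$ Sum}
Let $d\sim D$, where $X\Delta^{-2}\ll D\ll X$, and split the sum over $n$ smoothly into ranges $n\asymp U$. By Lemma \ref{AFE}, the weight and its derivatives with respect to $\log n$ are
\[
\ll(U/D)^{1/2}\ \ (U\le X/Z_J),\qquad\ll\log Z_J\ \ (X/Z_J<U\le D),\qquad\ll(D/U)^2\ \ (U>D).
\]
The middle case contains $O(\log Z_J)$ ranges. Lemma \ref{dyadic} and Minkowski's inequality give $\sum_{d\sim D}\cB(d)^2\ll\ell^AD(\log Z_J)^4$, the sum being over $\cD_0$. By \eqref{trivial},
\begin{equation}\label{Bsum}
\sum_{1\le b\le Y}\Big|\sum_{a:\,d\in\cD_0}\phi_1(a)\cB(d)\Big|^2\ll Y^3\cL^{1+9\eps}.
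\end{equation}

\subsection{The $P_j$ Sums}
The following proposition is the main step of the paper.

\begin{proposition}\label{key}
Let $Z$ and $P$ be as in \eqref{defP}, let $\Phi$ be a real $\Delta$-weight, and put
\[
I(b)=\sum_{a:\ a^2+b^2\in\cD_0}\Phi(a+ib)P(a^2+b^2).
\]
Then
\[
\cV:=\sum_{b\ne0}\frac{I(b)^2}{\fh(b)}\ll Y^3\cL^{1+O(\eps)}(\log Z)^{\sqrt2-3}.
\]
\end{proposition}

\begin{proof}
We may assume that $\cV\ge Y^3/\cL$. Note that $I(0)=0$, and that \eqref{trivial} and \eqref{crudeP} give
\begin{equation}\label{crudeI}
\sum_bI(b)^2\ll Y^3\cL^6 .
\end{equation}
Put $\beta_0=0$, $\beta_b=I(b)/\fh(b)$ for $b\neq0$, and $g(\alpha)=\beta_{\Im\alpha}\Phi(\alpha)$. Then
\begin{equation}\label{dual}
\cV=\sum_{b\neq0}\beta_b^2\,\fh(b)=\sum_{|\alpha|^2\in\cD_0}g(\alpha)P(|\alpha|^2).
\end{equation}

\medskip\noindent\emph{Step 1: $\beta$ is equidistributed in progressions.}
We claim that there is an absolute $c>0$ with the following property. If $|\phi|\le1$ has period at most $Z^c$, and $F^{(j)}\ll_j(Z^c/Y)^j$ for all $j\ge 0$, then
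\begin{equation}\label{uniform}
\sum_b\beta_b\phi(b)F(b)\ll XZ^{-c/5}.
\end{equation}
Indeed, $1/\fh(b)=\sum_{e\mid b}\varrho(e)$ with $\varrho(e)\ll e^{-1/4}$. By \eqref{crudeI}, the terms $e>Z^c$ contribute
\[
\ll Z^{-c/4}\sum_{b\neq0}\tau(|b|)|I(b)|\ll XZ^{-c/4}\cL^5 .
\]
To each $e\le Z^c$ we apply Proposition \ref{classes} with $R=Z^{2c}$. These terms contribute $O(XZ^{(2A+1)c-1/80})$, which proves the claim when $c$ is small enough.

\medskip\noindent\emph{Step 2: Cauchy--Schwarz.}
By Lemma \ref{bad}, \eqref{rline} and \eqref{crudeP}, the square of the contribution of bad $|\alpha|^2$ to \eqref{dual} is
\begin{equation}\label{badpart}
\ll\Big(\sum_b\beta_b^2\sum_{a:\ a^2+b^2\text{ bad}}r(a^2+b^2)\Big)\sum_{d\in\cD_0,\ d\le9X}P(d)^2\ll\cV\,Y^3\cL^{-31}.
\end{equation}
If $|\alpha|^2=d\in\cG$, then $\alpha=\gamma\delta$ uniquely, with $\gamma$ primary, $|\gamma|^2=d_1$ and $|\delta|^2=d_2$. From now on $\gamma$ and $\gamma'$ are always primary. The good $\alpha$ contribute
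\[
\sum_{d\in\cG}P(d)\sum_{|\delta|^2=d_2}\ \sum_{|\gamma|^2=d_1}g(\gamma\delta).
\]
There are $4\cdot2^{\omega(d_2)}$ choices of $\delta$. By Cauchy--Schwarz in $(d,\delta)$ and Proposition \ref{second}, the square of this sum is
\begin{equation}\label{goodpart}
\ll X(\log z)^{1/\sqrt2-3/2}\cL^{O(\eps)}\,\cF,
\end{equation}
where
\[
\cF=\sum_{d\in\cG}2^{\omega(d_2)-\omega(d_1)/2}e^{S(d)}\sum_{|\delta|^2=d_2}\Big(\sum_{|\gamma|^2=d_1}g(\gamma\delta)\Big)^2 .
\]

We majorize the weights in $\cF$. Let $\cN$ be the set of primary $\nu$ for which $|\nu|^2$ is squarefree, is at most $X^{1/10}$, and has all its prime factors in $(Z,z_1]$. For good $d$ we have $d_1\le z^k$. Since $z_1^{\ell^3}\le X^{1/10}$, we also have
\[
2^{\omega(d_2)}\le\cL^\eps\,\#\{\nu\in\cN:\nu\mid\delta\}.
\]
For any integer $n$, put
\[
T_{d_1}(n)=S(n)+(\log\eps)\,\#\{p\in\cP:\ p\mid n,\ p\nmid d_1\}.
\]
For good $d$ we have $T_{d_1}(d)=S(d)$, so $e^{S(d)}\le2E_k(T_{d_1}(d))$. As $E_k>0$, we may now drop all the other conditions on $\delta$. This gives
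\begin{equation}\label{opened}
\cF\le2\cL^\eps\sum_{d_1}2^{-\omega(d_1)/2}\sum_{|\gamma|^2=|\gamma'|^2=d_1}\ \sum_{\nu\in\cN}\ \sum_{\substack{\delta\in\Z[i]\\\nu\mid\delta}}E_k\big(T_{d_1}(d_1|\delta|^2)\big)g(\gamma\delta)g(\gamma'\delta).
\end{equation}
Here $d_1\le z^k$ runs over the squarefree products of primes $p\in\cP$ with $p\equiv1\pmod4$.

\medskip\noindent\emph{Step 3: the terms $\gamma=\gamma'$.}
Write $\gamma\delta=a+ib$ and fix $b\ne0$. The condition $\gamma\nu\mid a+ib$ places $a$ in a single class modulo $d_1|\nu|^2$, and $|\nu|^2$ has no prime factor in $\cP$. By $(*)$,
\[
\sum_{\substack{|a|\le3Y\\ \gamma\nu\mid a+ib}}E_k(T_{d_1}(a^2+b^2))=\frac{6Y}{|\nu|^2}\,\EE\big[1_{\gamma\mid a+ib}\,E_k(T_{d_1}(a^2+b^2))\big]+O(Z^{o(1)}).
\]
The error terms sum to $O(X^{1/10+o(1)})$ over $\gamma$ and $\nu$, and $\sum_{\nu\in\cN}|\nu|^{-2}\ll\cL/\log Z$.

Apply the second inequality in \eqref{Ek}, and then drop the condition $d_1\le z^k$. The sum
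\[
\sum_\gamma2^{-\omega(|\gamma|^2)/2}\,\EE\big[1_{\gamma\mid a+ib}\exp T_{|\gamma|^2}(a^2+b^2)\big]
\]
is a product over $p\in\cP$. Suppose that $p\nmid b$. Then $p\mid a^2+b^2$ in $1+\chi_{-4}(p)$ classes of $a$. Each such class has weight $\eps$ from the $\gamma$ coprime to $p$, and weight $2^{-1/2}$ from the unique prime above $p$ which divides $a+ib$. So the factor at $p$ is
\[
1+\frac{\lambda(p)^2}{2p}+\frac{1+\chi_{-4}(p)}p\Big(\frac1{\sqrt2}+\eps-1\Big)+O(p^{-3/2}).
\]
For $p\mid b$ the factor is $1+O(p^{-1/2})$. By \eqref{mertens}, the product is $\ll\fh(b)(\log z)^{1/\sqrt2-1/2+\eps}$. In the same way, the two other terms in \eqref{Ek} give $e^{-k}\fh(b)\cL^{O_\eps(1)}$ when $K$ is large enough, which is negligible. We multiply by $\beta_b^2$ and sum over $b$. By \eqref{dual}, the terms $\gamma=\gamma'$ contribute to \eqref{opened}
\begin{equation}\label{diag}
\ll Y\cV\,\frac{\cL^{1+O(\eps)}}{\log Z}(\log z)^{1/\sqrt2-1/2}.
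\end{equation}

\medskip\noindent\emph{Step 4: the terms $\gamma\ne\gamma'$.}
There are $Z^{o(1)}$ such pairs, and we fix one. Put $m=\Im(\gamma\overline{\gamma'})$. If $m=0$ then $\gamma'=\pm\gamma$, which is impossible for distinct primary elements. So $0<|m|\le d_1$. We change variables to $b=\Im(\gamma\delta)$ and $b'=\Im(\gamma'\delta)$, the inverse map being
\[
m\delta=b\,\overline{\gamma'}-b'\,\overline\gamma .
\]
On pairs $(b,b')\in\Z^2$ define
\[
\mathcal K(b,b')=1_{\delta\in\Z[i]}\,E_k\big(T_{d_1}(d_1|\delta|^2)\big)\,\Phi(\gamma\delta)\Phi(\gamma'\delta).
\]
By $(*)$, the product of the first two factors is a sum of $Z^{o(1)}$ functions of size at most $Z^{o(1)}$, each of period at most $|m|z^k=Z^{o(1)}$ in both variables. The product of the last two is a smooth function of $(b,b')\in\R^2$. It is supported in $[-3Y,3Y]^2$, and its derivatives of order $j$ are $\ll_j(\Delta d_1/Y)^j$.

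Every $\nu\in\cN$ is coprime to $md_1$, and $\Z[i]/\nu\cong\Z/|\nu|^2$. So $\nu\mid\delta$ is equivalent to $b'\equiv x_\nu b\pmod{|\nu|^2}$, where the integer $x_\nu\equiv\overline{\gamma'}/\overline\gamma\pmod\nu$ is coprime to $|\nu|^2$. We detect this congruence by
\[
\frac1{|\nu|^2}\sum_{\nu'\mid\nu}\ \sideset{}{^*}\sum_{h\bmod|\nu'|^2}e\Big(\frac{h(b'-x_{\nu'}b)}{|\nu'|^2}\Big),
\]
with $\nu'$ primary and $h$ running over reduced classes. The sum of $|\nu|^{-2}$ over the multiples $\nu\in\cN$ of $\nu'$ is $\ll\cL|\nu'|^{-2}$. Hence the sum over $\nu$ and $\delta$ in \eqref{opened} is
\begin{equation}\label{off}
\ll\cL\sum_{\nu'\in\cN}\frac1{|\nu'|^2}\sideset{}{^*}\sum_{h\bmod|\nu'|^2}\Big|\sum_{b,b'}\beta_b\beta_{b'}\mathcal K(b,b')\,e\Big(\frac{h(b'-x_{\nu'}b)}{|\nu'|^2}\Big)\Big|.
\end{equation}

For $\nu'=1$, we fix $b$ and apply \eqref{uniform} to the sum over $b'$. We have $\sum_b|\beta_b|\ll(Y\cV)^{1/2}$ and $\cV\ge Y^3/\cL$, so this term is
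\[
\ll XZ^{-c/5+o(1)}(Y\cV)^{1/2}\ll Y\cV Z^{-c/5+o(1)}.
\]

For $\nu'\ne1$ we have $|\nu'|^2>Z$. By Fourier expansion of its periodic and smooth factors, $\mathcal K(b,b')$ is the integral of $e(\theta b+\theta'b')$ against a measure of total variation at most $Z^{o(1)}$. This separates $b$ from $b'$. Multiplication by $-x_{\nu'}$ permutes the reduced classes, and at most $\tau(n)$ elements of $\cN$ have norm $n$. Using $2|uv|\le|u|^2+|v|^2$, we bound these terms of \eqref{off} by
\[
Z^{o(1)}\sup_{\theta\in\R}\sum_{Z<n\le X^{1/10}}\frac{\tau(n)}n\sideset{}{^*}\sum_{h\bmod n}\Big|\sum_b\beta_b\,e\Big(b\Big(\theta+\frac hn\Big)\Big)\Big|^2 .
\]
By the classical large sieve \cite[Theorem 7.11]{IK}, this is
\[
\ll Z^{-1/2}(Y+X^{1/5})\sum_b\beta_b^2\ll Y\cV Z^{-1/2}.
\]
Since $Z$ exceeds every fixed power of $\cL$, the terms $\gamma\ne\gamma'$ together are smaller than \eqref{diag}.

Combining \eqref{dual}, \eqref{badpart}, \eqref{goodpart} and \eqref{diag}, we obtain
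\[
\cV^2\ll\cV\,Y^3\,\frac{\cL^{1+O(\eps)}}{\log Z}(\log z)^{\sqrt2-2}.
\]
The proposition follows, because $\log z=\cL^{-\eta}\log Z$.
\end{proof}

\subsection{Conclusion}
Let $\Omega_0(x)=\vartheta(x)-\vartheta(x/2)$, which is supported in $[0.9,1.9]$. With $x=\log(X/n)/\log Z_j$, the weight in $P_j$ is
\[
(\log Z_j)\Big(x\,\Omega_0(x)+\frac{\log(c_fd/X)}{\log Z_j}\,\Omega_0(x)\Big).
\]
Fix a smooth $\phi_2$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The function $\phi_1(a)\phi_2(b/Y)$ is a $\Delta$-weight, and so is its product with $\log(c_fd/X)/\log Z_j$. For $1\le b\le Y$, the sum of $\phi_1(a)P_j(d)$ over $a$ with $d\in\cD_0$ is therefore $\log Z_j$ times a sum of two expressions $I(b)$. Proposition \ref{key} gives
\[
\sum_{1\le b\le Y}\frac1{\fh(b)}\Big|\sum_{a:\,d\in\cD_0}\phi_1(a)P_j(d)\Big|^2\ll Y^3\cL^{1+O(\eps)}(\log Z_j)^{\sqrt2-1}\le Y^3\cL^{\sqrt2+O(\eps)}.
\]
There are $O(\ell)$ values of $j$. Together with \eqref{Asum} and \eqref{Bsum}, this proves \eqref{variance}. Then \eqref{L1} follows by Cauchy--Schwarz.

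In \eqref{signed}, Cauchy--Schwarz bounds the contribution of the smoothing error, of \eqref{Asum} and of \eqref{Bsum} by $O(Y^2\cL^{1/2+5\eps})$. It remains to treat the sums $\sum_{1\le b\le H'}I(b)$. By \eqref{crudeI}, smoothing the range of $b$ at scale $Y/\Delta$ costs $O(Y^2\cL^3\Delta^{-1/2})$. The smoothed sum is $O(\Delta^AXZ_j^{-1/80})$ by Proposition \ref{classes}. Both are negligible, and Theorem \ref{Main} is proved.\qed

\begin{proof}[Proof of Corollaries \ref{Cor1} and \ref{Cor2}]
Take $\eps=10^{-4}$. As all moments of $\fh$ are bounded, we have $\fh(b)\le\cL^\eps$ for all but $O(Y/\cL)$ of the $b\le Y$. Suppose that such a $b$ is admissible and that the relative error for $\cM(b,Y)$ exceeds $\cL^{-1/500}$. Then $b$ contributes $\gg Y^2\cL^{2-1/250-3\eps}$ to \eqref{variance}. The number of these $b$ is
\[
\ll Y\cL^{\sqrt2-2+1/250+4\eps}=o(Y\cL^{-0.58}).
\]
For the second assertion of Corollary \ref{Cor1}, we have $\sum_{b\in\cS}\cC(b)\gg|\cS|\cL^{-\eps}$, and H\"older's inequality gives $\sum_{b\in\cS}\fh(b)\ll|\cS|\cL^\eps$. By Cauchy--Schwarz and \eqref{variance}, the total error is $\ll|\cS|Y\cL^{0.29+1/\sqrt2+\eps}\le|\cS|Y\cL^{0.998}$, which is smaller than the main term.

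For Corollary \ref{Cor2}, let $f$ be the newform attached to $E$ by modularity. If $\cM(b,Y)\ne0$, then some $d=a^2+b^2\in\cD$ has $L'(1/2,f\otimes\chi_d)\ne0$. The root number is $-1$, so $E^d$ has analytic rank $1$. It has algebraic rank $1$ by \cite{GZ,Ko}.
\end{proof}

\end{document}
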